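\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\va}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\inte}{\int_{\mathbb{R}^N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of Existence, Uniqueness and Symmetry of Normalized
Concentrating Solutions for Magnetic Gross-Pitaevskii Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the focusing magnetic Gross-Pitaevskii equation with a ring-shaped
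quartic potential in $\R^N$, $N=2,3$. We give a short proof of the theorems of
Guo, Li, Luo and Peng on the existence, uniqueness and axial symmetry of its
normalized concentrating solutions. The cubic term triples the rate of
exponential decay, and this makes the rescaled problem a smooth perturbation of
its limit, although the potentials are unbounded. One application of the implicit
function theorem then gives all the solutions in question. For $N=2$ with nonzero
rotation, we show that the symmetry statement needs a correction: the reflection
in the axis has to be combined with complex conjugation.
\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the following Gross-Pitaevskii (GP) equation with
prescribed mass in $\R^N$, where $N=2$ or $3$:
\begin{equation}\label{GP}
\left\{
\begin{aligned}
&-(\nabla-iA(x))^2w+W(x)w-a|w|^2w=\mu w\ \ \hbox{in}\ \ \R^N,\\
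&\inte|w|^2dx=1,\quad w\in\mathcal H:=\{w\in H^1(\R^N,\C):\ |x|^2w\in L^2\}.
\end{aligned}
\right.
\end{equation}
Here $a>0$ is given, $\mu\in\R$ is unknown, and for a fixed $0\le\Omega<\infty$,
\[
W(x):=(|x|^2-1)^2,\qquad
A(x):=\begin{cases}
\frac{\Omega}{2}(-x_2,x_1),&N=2,\\[1mm]
\frac{\Omega}{2}(-x_2,x_1,0),&N=3.
\end{cases}
\]
Problem \eqref{GP} models an attractive Bose-Einstein condensate in an anharmonic
trap that rotates with speed $\Omega$. We are interested in solutions that
concentrate at a point of the unit sphere, on which $W$ attains its minimum.

Without rotation, concentration of ground states in a ring-shaped trap was proved
by Guo-Zeng-Zhou \cite{GZZ}. Normalized solutions concentrating at isolated and at
non-isolated critical points of a potential were constructed in \cite{PPVV} and
\cite{LPWY}, respectively, under non-degeneracy conditions that $W$ does not
satisfy. Zeng-Zhou \cite{ZZ} proved uniqueness up to rotations for semiclassical
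ground states of a system with ring-shaped potentials and no mass constraint.

With a magnetic field, Cingolani-Secchi \cite{CS} constructed semiclassical states
for unbounded vector potentials. Bonheure-Nys-Van Schaftingen \cite{BNV} proved
uniqueness of ground states in a weak constant field, and derived their symmetry
from it. For normalized ground states, uniqueness was obtained near the critical
mass in $\R^2$ by Guo-Luo-Peng \cite{GLP}, and for small mass in $\R^3$ by
An-Guo-Luo-Molle \cite{AGLM}. The latter paper uses the implicit function theorem,
in a regime where the multiplier stays bounded and no concentration occurs.

The closest work is that of Guo-Li-Luo-Peng \cite{GLLP}, whose theorems on
\eqref{GP} are reproved here. They obtain existence by a finite-dimensional
reduction. For uniqueness, they expand an arbitrary concentrating solution to sixth
order in the concentration scale and, for $N=2$, its mass to eighth order. They then
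analyze the normalized difference of two solutions through several Pohozaev
identities, separately for $N=2$ and $N=3$. The argument below treats existence and
uniqueness together, in both dimensions, and uses only the leading correction to
the mass.

We need some classical facts about the limit equation. Let $Q$ be the unique
positive radial solution in $H^1(\R^N)$ of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^3\ \ \hbox{in}\ \ \R^N,
\end{equation}
see \cite{Kwong}. It is smooth and strictly decreasing in $|x|$, and
$Q=O(e^{-|x|})$, see \cite{GNN}. By interior elliptic estimates, all its derivatives
are $O(e^{-|x|})$ as well. All function spaces in this paper are regarded as real
vector spaces, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and
$\langle u,v\rangle:=\re\inte u\bar v\,dx$. The symmetric operator
\[
Lv:=-\Delta v+v-Q^2v-2Q^2\re v,\qquad v\in H^2(\R^N,\C),
\]
has the kernel (cf. \cite{Wein,Kwong,CGNT})
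\begin{equation}\label{ker}
K:=\ker L=\operatorname{span}_{\R}\{iQ,\ \p_1Q,\ \dots,\ \p_NQ\}.
\end{equation}
Testing \eqref{Q} with $Q$ gives $\int Q^2<\int Q^4\le Q(0)^2\int Q^2$. Hence
$Q(0)>1$, and
\begin{equation}\label{hess}
D^2Q(0)=\tfrac1N\big(Q(0)-Q(0)^3\big)I\ \ \hbox{is negative definite}.
\end{equation}
Differentiating the equation of $tQ(tx)$ at $t=1$, one also finds
\begin{equation}\label{scal}
L(Q+x\cdot\nabla Q)=-2Q.
\end{equation}
Finally, we use the diamagnetic inequality \cite[Theorem 7.21]{LL}: for $t\in\R$ and
$u\in H^1_{loc}(\R^N,\C)$,
\begin{equation}\label{dia}
\big|\nabla|u|\big|\le|(\nabla-itA)u|\ \ \hbox{a.e. in}\ \ \R^N.
\end{equation}

\subsection{Main results}
Set $P_0:=(0,\dots,0,1)$ and $a^*:=\|Q\|_2^2$. As in \cite{GLLP}, the notation
$a\to a_*(N)$ stands for $a\nearrow a^*$ if $N=2$, and for $a\searrow0$ if $N=3$.
Let $\mathcal S$ be the set of reflections in hyperplanes that contain the
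$x_N$-axis. For $N=2$ its only element is $(x_1,x_2)\mapsto(-x_1,x_2)$.

\begin{defn}\label{def1}
A function on $\R^N$ is \emph{axially symmetric} if it depends only on
$|(x_1,\dots,x_{N-1})|$ and $x_N$, that is, if it is invariant under every
$S\in\mathcal S$.
\end{defn}

\begin{defn}\label{def2}
A family $(w_a,\mu_a)$ of solutions of \eqref{GP} \emph{concentrates at $P_0$} as
$a\to a_*(N)$ if $\mu_a\to-\infty$, and if there are global maximum points
$x_a\to P_0$ of $|w_a|$ and phases $\sigma_a\in\R$ such that, with
$\va_a:=(-\mu_a)^{-1/2}$,
\begin{equation}\label{conc}
\sqrt a\,\va_a\,w_a(\va_ax+x_a)\,e^{-i\sigma_a-i\va_ax\cdot A(x_a)}=Q(x)+v_a(x),
\qquad \|v_a\|_6\to0.
\end{equation}
\end{defn}

In \cite[Section 3]{GLLP} the remainder $v_a$ is required to tend to zero in the
energy norm
\begin{equation}\label{enorm}
\|v\|_{\va_a}^2:=\inte\Big\{|(\nabla-i\va_a^2A)v|^2
+\big[1+\va_a^2W(\va_ax+x_a)\big]|v|^2\Big\}dx.
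\end{equation}
This requirement is stronger than ours, because $\|v\|_6\le C\|v\|_{\va_a}$ by
\eqref{dia} and Sobolev's inequality. We prove existence in the stronger sense and
uniqueness in the larger class.

\begin{thm}\label{thm1}
Fix $0\le\Omega<\infty$. There is $\delta>0$ such that \eqref{GP} has a solution
$(w_a,\mu_a)$ for every $a\in(a^*-\delta,a^*)$ if $N=2$, and for every
$a\in(0,\delta)$ if $N=3$, with the following properties.
\begin{enumerate}
\item The family concentrates at $P_0$, with $\|v_a\|_{\va_a}=O(\va_a^4)$. The global
maximum point of $|w_a|$ is unique and lies on the $x_N$-axis.
\item The modulus $|w_a|$ is axially symmetric. More precisely,
\begin{equation}\label{sym}
w_a(Sx)=\overline{w_a(x)}\ \ \hbox{for all}\ \ x\in\R^N,\ S\in\mathcal S.
\end{equation}
If $N=3$ or $\Omega=0$, then $w_a$ itself is real-valued and axially symmetric.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
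Fix $0\le\Omega<\infty$, and let $(\tilde w_a,\tilde\mu_a)$ be any family of
solutions of \eqref{GP} that concentrates at $P_0$ as $a\to a_*(N)$. If $N=3$, assume
that its maximum points in Definition \ref{def2} lie on the $x_3$-axis. Then for $a$
close enough to $a_*(N)$,
\[
\tilde\mu_a=\mu_a\quad\hbox{and}\quad
\tilde w_a(\mathcal R_ax)=e^{i\tau_a}w_a(x)\ \ \hbox{in}\ \ \R^N,
\]
where $(w_a,\mu_a)$ is the solution of Theorem \ref{thm1}, $\tau_a\in\R$, and
$\mathcal R_a$ is a rotation if $N=2$ and the identity if $N=3$. In particular, up to
this phase and rotation, $\tilde w_a$ has the symmetries stated in Theorem \ref{thm1}.
\end{thm}

The next proposition recovers the absence of vortices proved in
\cite[Proposition 1.3]{GLLP}. It also shows that the conjugation in \eqref{sym}
cannot be dropped in the remaining case.

\begin{prop}\label{prop3}
Let $\tilde w_a$ be as in Theorem \ref{thm2}, with $a$ close enough to $a_*(N)$.
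\begin{enumerate}
\item If $N=3$ or $\Omega=0$, then $\tilde w_a$ is positive up to a constant phase,
and so it has no vortices.
\item If $N=2$ and $\Omega>0$, then no function obtained from $\tilde w_a$ by a
rotation and a constant phase is axially symmetric in the sense of Definition
\ref{def1}.
\end{enumerate}
\end{prop}

\begin{rem}
Theorems \ref{thm1} and \ref{thm2} contain \cite[Theorems 1.1 and 1.2]{GLLP}, with one
correction. In \cite{GLLP} the complex-valued function $w_a$ is stated to be axially
symmetric also when $N=2$ and $\Omega>0$. Read literally, this is false by
Proposition \ref{prop3}(2). The reason is that $A\cdot\nabla$ maps functions that are
even in $x_1$ to odd ones. What holds in that case is \eqref{sym}, and in particular
the axial symmetry of the density $|w_a|^2$.
\end{rem}

\noindent{\em Strategy of the proof.} After rescaling by $\va=(-\mu)^{-1/2}$ around a
point $pP_0$, the equation takes the form $u=G_{\va,p}(|u|^2u)$. Here $G_{\va,p}$ is
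the inverse of a magnetic Schr\"odinger operator that equals $1-\Delta$ at $\va=0$.
There are three steps.

The first step removes the singular nature of the limit $\va\to0$. The perturbation
has unbounded coefficients, so each derivative of $G_{\va,p}$ in the parameters costs
a power of $|x|$. An arbitrarily small loss in the rate of exponential decay pays for
all these powers, and the map $u\mapsto|u|^2u$ triples that rate. Therefore
$G_{\va,p}(|u|^2u)$ is a $C^\infty$ function of $(\va,p,u)$ in one fixed weighted
space, \emph{including at $\va=0$}.

In the second step, the implicit function theorem gives a locally unique $C^\infty$
curve of solutions $(u_\va,p_\va)$ through $(Q,1)$. Its symmetry follows from its
uniqueness. Because the curve is smooth at $\va=0$, the expansion of its mass can be
differentiated. The leading term alone thus shows that $a$ is a strictly monotone
function of $\va$. This replaces the high-order expansions and the comparison of two
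solutions in \cite{GLLP}.

In the third step, one weighted energy estimate places every concentrating solution
on this curve.

\medskip
Several ingredients are borrowed. The rescaling, the centering at the maximum point and
the magnetic Pohozaev identity \eqref{poho} are taken from \cite{GLLP}. Solving first
modulo $K$ is the Lyapunov-Schmidt device of Floer-Weinstein \cite{FW}, and the
weighted estimate is Agmon's \cite{Agmon}. Following a rescaled branch and computing
the slope of its mass is familiar from stability theory, see Genoud-Stuart \cite{GS}
and, for the mass-critical case, Lin-Wei-Yao \cite{LWY}. The simplification offered
here comes from the first step. No result of \cite{GLLP} is used without proof.

Section 2 carries out the first two steps and proves Theorem \ref{thm1}. Section 3
contains the third step and the proofs of Theorem \ref{thm2} and Proposition
\ref{prop3}. Two standard lemmas on exponential weights are proved in the Appendix.

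\section{Existence of a Smooth Curve of Symmetric Solutions}
The goal of this section is Theorem \ref{thm1}. For $\theta=(\va,p)\in\R^2$, put
\[
\nabla_\va:=\nabla-i\va^2A(x),\qquad V_\theta(x):=\va^2W(\va x+pP_0)\ge0,
\]
and
\[
\M_\theta:=-\nabla_\va^2+1+V_\theta=1-\Delta+T_\theta,\qquad
T_\theta:=2i\va^2A\cdot\nabla+\va^4|A|^2+V_\theta.
\]
For $\va>0$, consider the change of unknown
\begin{equation}\label{resc}
u(x)=\sqrt a\,\va\,w(\va x+pP_0)\,e^{-i\va x\cdot A(pP_0)}.
\end{equation}
Since $A$ is linear, $w$ solves \eqref{GP} with $\mu=-\va^{-2}$ if and only if
$u\in\mathcal H$ satisfies
\begin{equation}\label{eq}
\M_\theta u=|u|^2u\ \ \hbox{in}\ \ \R^N
\end{equation}
together with the constraint
\begin{equation}\label{mass}
\va^{N-2}\|u\|_2^2=a.
\end{equation}

\subsection{Analysis of the magnetic resolvent}
Let $\rho(x):=\sqrt{1+|x|^2}$. For an integer $k\ge0$ and $\gamma\ge0$, define
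\[
H^k_\gamma:=\{u:\ e^{\gamma\rho}u\in H^k(\R^N,\C)\},\qquad
\|u\|_{k,\gamma}:=\|(1-\Delta)^{k/2}(e^{\gamma\rho}u)\|_2.
\]
The elementary properties of these spaces are listed in Lemma \ref{lemA1}. By Lemma
\ref{lemA2}, for each $f\in L^2$ the equation $\M_\theta u=f$ has a unique solution
$u=:G_\theta f$ in $L^2\cap H^1_{loc}$. Note that $G_{(0,p)}=(1-\Delta)^{-1}=:G_0$ for
every $p$.

\begin{lem}\label{lemG}
Let $k\ge0$ and $0\le\beta<\gamma<1$. Then $G_\theta$ is a bounded operator from
$H^k_\gamma$ to $H^{k+2}_\beta$, and $\theta\mapsto G_\theta$ is of class $C^\infty$
on $\R^2$ in the operator norm.
\end{lem}

\noindent{\bf Proof.}
All constants below are locally uniform in $\theta$. Let $f\in H^k_\gamma$ and
$u=G_\theta f$. With $g=\min\{e^{\gamma\rho},n\}$, the inequality \eqref{agmon} gives
\[
\|gu\|_2+\|\nabla_\va(gu)\|_2\le C\|f\|_{0,\gamma}.
\]
Since $g|\nabla u|\le|\nabla_\va(gu)|+C\rho g|u|$, the same bound holds for
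$\|\rho^{-1}g\nabla u\|_2$. Letting $n\to\infty$, we obtain the case $j=0$ of
\begin{equation}\label{boot}
\|u\|_{j+1,\beta}\le C_\beta\|f\|_{k,\gamma}\ \ \hbox{for all}\ \ \beta\in[0,\gamma).
\end{equation}
Suppose \eqref{boot} holds for some $j\le k$. Then Lemma \ref{lemA1}(1) bounds
$\Delta u=u+T_\theta u-f$ in $H^j_\beta$ for all $\beta<\gamma$, and Lemma
\ref{lemA1}(2) gives \eqref{boot} for $j+1$. The case $j=k+1$ is the asserted bound.

Applying $G_{\theta'}$ to $\M_{\theta'}u=f+(T_{\theta'}-T_\theta)u$, we get the
resolvent identity
\begin{equation}\label{res}
G_{\theta'}-G_\theta=-G_{\theta'}(T_{\theta'}-T_\theta)G_\theta.
\end{equation}
Choose $\beta<\gamma_2<\gamma_1<\gamma$, and read its right-hand side as a composition
\[
H^k_\gamma\longrightarrow H^{k+2}_{\gamma_1}\longrightarrow H^k_{\gamma_2}
\longrightarrow H^{k+2}_\beta.
\]
By Lemma \ref{lemA1}(1), $T_\theta$ is a polynomial in $\theta$ whose coefficients are
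bounded operators from $H^{k+2}_{\gamma_1}$ to $H^k_{\gamma_2}$. Hence \eqref{res}
shows that $\theta\mapsto G_\theta$ is continuous for every pair $\beta<\gamma$. Using
this continuity for the factor $G_{\theta'}$ in \eqref{res}, we see that it is
differentiable, with
\[
\p_\theta G_\theta=-G_\theta(\p_\theta T_\theta)G_\theta.
\]
By this formula, if $G_\theta$ is of class $C^\ell$ for every pair $\beta<\gamma$,
then it is of class $C^{\ell+1}$ for every such pair. The lemma follows by induction.
\qed

\subsection{Solutions of the unconstrained equation}
We now solve \eqref{eq} near $Q$, leaving \eqref{mass} aside. We work in the spaces
\[
Y:=H^4_{1/4},\qquad X:=\{u\in Y:\ \im u(0)=0,\ \ \nabla\re u(0)=0\}.
\]
Since $N\le3$, the space $Y$ embeds in $C^2_b(\R^N)$, so $X$ is a closed subspace. It
contains $Q$. By \eqref{hess} and $Q(0)>0$, the map
$z\mapsto(\im z(0),\nabla\re z(0))$ is a bijection from $K$ onto $\R^{N+1}$. Therefore
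\begin{equation}\label{split}
Y=X\oplus K.
\end{equation}

The position $p$ will be determined by the function
\[
F(\va,p,u):=\inte(\p_NW)(\va x+pP_0)\,|u|^2dx,
\]
which is a continuous polynomial on $\R^2\times Y$. Let
$D_\va:=\p_N-i\va^2A(P_0)\cdot x$. This operator commutes with $\nabla_\va$, because
$\p_NA=A(P_0)$, and it satisfies $\re(\bar vD_\va v)=\frac12\p_N|v|^2$. Integrating by
parts, we obtain for every $u\in Y$ the Pohozaev identity
\begin{equation}\label{poho}
\begin{aligned}
\langle\M_\theta u-|u|^2u,\,D_\va u\rangle
&=\frac12\inte\Big\{\p_N|\nabla_\va u|^2+\big(1+V_\theta-|u|^2\big)\p_N|u|^2\Big\}dx\\
&=-\frac{\va^3}{2}F(\va,p,u).
\end{aligned}
\end{equation}

\begin{prop}\label{curve}
There exist $\va_0,r>0$ and a $C^\infty$ curve
$(-\va_0,\va_0)\ni\va\mapsto(u_\va,p_\va)\in X\times\R$, with $(u_0,p_0)=(Q,1)$, such
that:
\begin{enumerate}
\item $u_\va$ solves \eqref{eq} with $\theta=(\va,p_\va)$. Moreover,
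$F(\va,p_\va,u_\va)=0$, and $u_\va(Sx)=\overline{u_\va(x)}$ for all $S\in\mathcal S$.
\item If $0<\va<\va_0$, $u\in X$ solves \eqref{eq} with $\theta=(\va,p)$, and
$\|u-Q\|_Y+|p-1|<r$, then $(u,p)=(u_\va,p_\va)$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
Define $\Phi:\R\times(X\times K\times\R)\to Y\times\R$ by
\[
\Phi(\va;u,z,p):=\Big(u-G_{(\va,p)}\big(|u|^2u+z\big),\ F(\va,p,u)\Big).
\]
By Lemma \ref{lemA1}(3), $(u,z)\mapsto|u|^2u+z$ is a continuous polynomial with values
in $H^4_{3/4}\subset H^2_{1/2}$. By Lemma \ref{lemG}, $G_\theta:H^2_{1/2}\to Y$ is
smooth in $\theta$. Thus $\Phi$ is of class $C^\infty$, and $\Phi(0;Q,0,1)=0$.

At $\va=0$ the first component of $\Phi$ does not depend on $p$, and the second one is
$4p(p^2-1)\|u\|_2^2$. The derivative of $\Phi(0;\cdot)$ at $(Q,0,1)$ is therefore
$(v,z,q)\mapsto(J(v,z),\,8a^*q)$, where
\[
J(v,z):=v-G_0\big(Q^2v+2Q^2\re v+z\big)=G_0(Lv-z).
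\]
The inclusion $H^4_{3/4}\subset H^2_{1/2}$ is compact and $\dim K<\infty$. Hence
$J:X\times K\to Y$ is a compact perturbation of $(v,z)\mapsto v+z$, which is an
isomorphism by \eqref{split}. If $J(v,z)=0$, then $Lv=z$, so that
$\|z\|_2^2=\langle v,Lz\rangle=0$ and $v\in X\cap K=\{0\}$. By the Fredholm
alternative, $J$ is an isomorphism.

The implicit function theorem now gives $\va_0,r>0$ such that, for $|\va|<\va_0$, the
map $\Phi(\va;\cdot)$ has exactly one zero $(u_\va,z_\va,p_\va)$ in the ball
\begin{equation}\label{ball}
\|u-Q\|_Y+\|z\|_Y+|p-1|<r,
\end{equation}
and this zero is a $C^\infty$ function of $\va$. If $(u,p)$ is as in (2), then
$F(\va,p,u)=0$ by \eqref{poho}. So $(u,0,p)$ is a zero in \eqref{ball}, which proves
(2).

For $S\in\mathcal S$, put $u^S(x):=\overline{u(Sx)}$. Since $A(Sx)=-SA(x)$ and
$SP_0=P_0$, the map $u\mapsto u^S$ commutes with $\M_\theta$, hence with $G_\theta$,
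and it leaves $F$ unchanged. It is an isometry of $Y$ that preserves $X$ and $K$ and
fixes $Q$. Thus $(u_\va^S,z_\va^S,p_\va)$ is also a zero in \eqref{ball}, and so
$u_\va^S=u_\va$ and $z_\va^S=z_\va$. Because
\[
(ic_0Q+c\cdot\nabla Q)^S=-ic_0Q+(Sc)\cdot\nabla Q\quad\hbox{for}\ \ c_0\in\R,\ c\in\R^N,
\]
it follows that $z_\va=b_\va\p_NQ$ for some $b_\va\in\R$. Inserting
$\M_{(\va,p_\va)}u_\va-|u_\va|^2u_\va=z_\va$ and $F=0$ into \eqref{poho}, we find
\[
b_\va\langle\p_NQ,D_\va u_\va\rangle=0.
\]
The second factor tends to $\|\p_NQ\|_2^2>0$ as $\va\to0$. After decreasing $\va_0$ we
therefore have $z_\va=0$, and (1) is proved. \qed

\subsection{Proof of Theorem \ref{thm1}}
It remains to impose the constraint \eqref{mass}. Along the curve it reads $m(\va)=a$,
where
\[
m(\va):=\va^{N-2}\|u_\va\|_2^2
\]
is a $C^\infty$ function on $(-\va_0,\va_0)$.

\begin{lem}\label{lemM}
We have $\|u_\va-Q\|_Y=O(\va^4)$. Moreover, if $\va_0$ is small enough, there is
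$\delta>0$ such that $m$ is a strictly monotone bijection from $(0,\va_0)$ onto
$(a^*-\delta,a^*)$ if $N=2$, and onto $(0,\delta)$ if $N=3$.
\end{lem}

\noindent{\bf Proof.}
Note that $\p_NW(P_0)=0$ and $\nabla\p_NW(P_0)=8P_0$. Differentiating
$F(\va,p_\va,u_\va)=0$ at $\va=0$ thus gives
$\inte\big(x_N+\frac{dp_\va}{d\va}\big|_{\va=0}\big)Q^2dx=0$. Hence
$p_\va=1+O(\va^2)$, and
\[
|\va x+p_\va P_0|^2-1=2\va x_N+O(\va^2\rho^2).
\]
Since $A\cdot\nabla Q=0$, it follows that
\[
T_{(\va,p_\va)}Q=\va^4UQ+O(\va^5)\ \ \hbox{in}\ \ L^2,\qquad U(x):=|A(x)|^2+4x_N^2.
\]
Also $\|T_{(\va,p_\va)}v\|_2\le C\va^2\|v\|_Y$ for $v\in Y$. By \eqref{eq}, the
function $v_\va:=u_\va-Q\in X$ therefore satisfies
\begin{equation}\label{eqv}
Lv_\va=-\va^4UQ+O\big(|\va|^5+\va^2\|v_\va\|_Y+\|v_\va\|_Y^2\big)\ \ \hbox{in}\ \ L^2.
\end{equation}

The curve $v_\va$ is smooth in $X$, and $v_0=0$. Suppose $v_\va=O(\va^j)$ for some
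$j\in\{1,2,3\}$. Then $Lv_\va=O(\va^{j+1})$ by \eqref{eqv}, so the $j$-th Taylor
coefficient of $v_\va$ belongs to $X\cap K=\{0\}$, and $v_\va=O(\va^{j+1})$.
Consequently $v_\va=\va^4\psi+O(\va^5)$ in $Y$ for some $\psi\in X$, and \eqref{eqv}
gives $L\psi=-UQ$. Using \eqref{scal} and $x\cdot\nabla U=2U$, we compute
\[
2\langle Q,\psi\rangle=-\langle Q+x\cdot\nabla Q,\,L\psi\rangle
=\inte UQ\,(Q+x\cdot\nabla Q)\,dx=-\frac N2\inte UQ^2dx=:-B.
\]
Thus $B>0$, and
\[
m(\va)=\va^{N-2}\big(a^*-B\va^4+O(\va^5)\big).
\]
This is the Taylor expansion of a $C^\infty$ function, so it may be differentiated. We
get $m'(\va)=-4B\va^3+O(\va^4)$ if $N=2$, and $m'(0)=a^*$ if $N=3$. The lemma follows.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
In what follows we decrease $\va_0$, and with it $\delta$, whenever needed. Given $a$,
let $\va=\va_a\in(0,\va_0)$ be the unique solution of $m(\va)=a$. Then $\va_a\to0$ as
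$a\to a_*(N)$. Set
\begin{equation}\label{wa}
\mu_a:=-\frac1{\va^{2}},\quad x_a:=p_\va P_0,\quad
w_a(y):=\frac{1}{\sqrt a\,\va}\,u_\va\Big(\frac{y-x_a}{\va}\Big)e^{iy\cdot A(x_a)}.
\end{equation}
Since $x_a\cdot A(x_a)=0$, this inverts \eqref{resc}, and so $(w_a,\mu_a)$ solves
\eqref{GP}.

1. The identity in \eqref{conc} holds with $\sigma_a=0$ and $v_a=u_\va-Q$, and
$\|v_a\|_{\va_a}\le C\|v_a\|_Y=O(\va^4)$ by Lemma \ref{lemM}. We check that $0$ is the
only global maximum point of $|u_\va|^2$. It is a critical point, because $u_\va\in X$.
By \eqref{hess}, the Hessian of $Q^2$ is negative definite on some ball
$\{|x|\le s\}$. As $u_\va\to Q$ in $C^2_b(\R^N)$, the function $|u_\va|^2$ is strictly
concave on this ball for small $\va$. Outside the ball,
$|u_\va|\le Q(s)+o(1)<|u_\va(0)|$. Hence $x_a$ is the unique global maximum point of
$|w_a|$.

2. For $S\in\mathcal S$ we have $Sx_a=x_a$ and $SA(x_a)=-A(x_a)$. So \eqref{sym}
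follows from \eqref{wa} and Proposition \ref{curve}(1). If $N=3$, every point is fixed
by some $S\in\mathcal S$, and \eqref{sym} shows that $w_a$ is real. If $\Omega=0$, then
$\bar u_\va\in X$ solves the same equation as $u_\va$. Hence $\bar u_\va=u_\va$ by
Proposition \ref{curve}(2), and $w_a$ is again real. For a real function, \eqref{sym}
is axial symmetry. \qed

\section{Uniqueness and Symmetry as $a\to a_*(N)$}
In this section we show that an arbitrary concentrating solution lies on the curve of
Proposition \ref{curve}. For this, the convergence in \eqref{conc} has to be improved
from $L^6$ to $Y$.

\begin{lem}\label{lemY}
Let $\theta_j\to(0,1)$, and let $u_j\in H^1(\R^N,\C)$ solve \eqref{eq} with
$\theta=\theta_j$. If $\|u_j-Q\|_6\to0$, then $u_j\in Y$ for large $j$, and $u_j\to Q$
in $Y$.
\end{lem}

\noindent{\bf Proof.}
Apply \eqref{agmon} with $f=|u_j|^2u_j\in L^2$ and $g=\min\{e^{\rho/4},n\}$. By
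\eqref{dia}, the bound $|u_j|^2\le2Q^2+2|u_j-Q|^2$ and H\"older's inequality,
\[
\frac{15}{16}\big\|g|u_j|\big\|_{H^1}^2\le\inte g^2|u_j|^4dx
\le2\|e^{\rho/4}Q\|_3^2\,\|u_j\|_6^2+2\|u_j-Q\|_6^2\,\|gu_j\|_3^2.
\]
Recall that $H^1\subset L^3\cap L^6$. For $j$ large, independently of $n$, the last
term can thus be absorbed into the left-hand side. Letting $n\to\infty$, we get
$\|e^{\rho/4}u_j\|_6\le C$. Hence
\[
\big\||u_j|^2u_j-Q^3\big\|_{0,1/2}
\le C\big(\|e^{\rho/4}u_j\|_6^2+\|e^{\rho/4}Q\|_6^2\big)\|u_j-Q\|_6\to0.
\]
Lemma \ref{lemG} with $k=0$ now shows that $u_j=G_{\theta_j}(|u_j|^2u_j)$ converges to
$G_0(Q^3)=Q$ in $H^2_{1/4}$. Then $|u_j|^2u_j\to Q^3$ in $H^2_{3/4}$ by Lemma
\ref{lemA1}(3), and Lemma \ref{lemG} with $k=2$ gives $u_j\to Q$ in $Y$. \qed

\subsection{Proofs of Theorem \ref{thm2} and Proposition \ref{prop3}}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Let $\tilde\va_a$ and $\tilde x_a$ be the scale and the maximum point of $\tilde w_a$
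in Definition \ref{def2}, and let $\tilde u_a$ be the corresponding left-hand side of
\eqref{conc}. Put $\tilde p_a:=|\tilde x_a|$, so that $\tilde p_a\to1$. If $N=3$, then
$\tilde x_a=\tilde p_aP_0$ by assumption. If $N=2$, we reduce to this situation by
replacing $\tilde w_a$ with $\tilde w_a\circ\mathcal R_a$, where $\mathcal R_a$ is the
rotation taking $\tilde p_aP_0$ to $\tilde x_a$. Since $A$ commutes with rotations,
the new function still solves \eqref{GP}, and its profile
$\tilde u_a\circ\mathcal R_a$ still tends to $Q$ in $L^6$.

Thus $\tilde u_a$ satisfies \eqref{eq} and \eqref{mass} with
$\theta=(\tilde\va_a,\tilde p_a)$, and $\tilde u_a\to Q$ in $Y$ by Lemma \ref{lemY}. In
particular $\tilde u_a(0)\to Q(0)>0$. After multiplying $\tilde u_a$ by the phase
$|\tilde u_a(0)|/\tilde u_a(0)$, which tends to $1$, we have $\tilde u_a(0)>0$. Since
$|\tilde u_a|$ is maximal at the origin,
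\[
0=\nabla|\tilde u_a|^2(0)=2\tilde u_a(0)\,\nabla\re\tilde u_a(0),
\]
and so $\tilde u_a\in X$. For $a$ close to $a_*(N)$, Proposition \ref{curve}(2) gives
$(\tilde u_a,\tilde p_a)=(u_{\tilde\va_a},p_{\tilde\va_a})$. Now \eqref{mass} says that
$m(\tilde\va_a)=a$, whence $\tilde\va_a=\va_a$ by Lemma \ref{lemM}. In view of
\eqref{wa}, $\tilde\mu_a=\mu_a$, and $\tilde w_a$ equals $w_a$ up to a constant phase.
\qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop3}.}
By Theorem \ref{thm2}, it is enough to consider $w_a$.

1. In this case $A(x_a)=0$, and $u:=u_{\va_a}$ is real with $A\cdot\nabla u=0$. So
\eqref{eq} becomes $-\Delta u+(1+\va_a^4|A|^2+V_\theta)u=u^3$. We test it with
$u^-:=\max\{-u,0\}$. Since $u^-\le|u-Q|$, this gives
\[
\|u^-\|_2^2\le\|u^-\|_4^4\le\|u-Q\|_\infty^2\,\|u^-\|_2^2.
\]
Hence $u\ge0$ as soon as $\|u-Q\|_\infty<1$, and then $u>0$ by the strong maximum
principle.

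2. Let $w$ be obtained from $w_a$ by a rotation and a constant phase, and suppose that
$w$ is even in $x_1$. It solves
\[
-\Delta w+\big(|A|^2+W-a|w|^2-\mu_a\big)w=-i\Omega\,(x_1\p_2w-x_2\p_1w).
\]
The left-hand side is even in $x_1$ and the right-hand side is odd, so both vanish.
Since $\Omega>0$, the function $w$ is radial. This is impossible, because $|w|$ has a
single global maximum point, and this point is not the origin. \qed

\appendix
\section{Appendix}
We collect here the two standard facts about exponential weights that were used above.

\begin{lem}\label{lemA1}
Let $k\ge0$ be an integer and $\gamma\ge0$.
\begin{enumerate}
\item Let $0\le\beta<\gamma$. Every differential operator of order at most one with
polynomial coefficients is bounded from $H^{k+1}_\gamma$ to $H^k_\beta$. The inclusion
$H^{k+1}_\gamma\subset H^k_\beta$ is compact.
\item If $u\in H^{k+1}_\gamma$ and $\Delta u\in H^k_\gamma$, then
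$\|u\|_{k+2,\gamma}\le C(\|\Delta u\|_{k,\gamma}+\|u\|_{k+1,\gamma})$.
\item If $k\ge2$, then $\|u_1\bar u_2u_3\|_{k,3\gamma}\le
C\|u_1\|_{k,\gamma}\|u_2\|_{k,\gamma}\|u_3\|_{k,\gamma}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
Write $v=e^{\gamma\rho}u$, so that $e^{\gamma\rho}\nabla u=\nabla v-\gamma v\nabla\rho$.
All derivatives of $\rho$ of positive order are bounded. Hence $\nabla$ is bounded from
$H^{k+1}_\gamma$ to $H^k_\gamma$. A polynomial times $e^{-(\gamma-\beta)\rho}$ tends to
zero at infinity with all its derivatives. Together with Rellich's theorem, this proves
(1). Next, $(1-\Delta)v+e^{\gamma\rho}\Delta u$ is a first-order expression in $v$ whose
coefficients are bounded with all their derivatives. This proves (2). Finally, (3)
holds because $H^k(\R^N)$ is an algebra for $k\ge2$ and $N\le3$. \qed

\begin{lem}\label{lemA2}
For $\theta\in\R^2$ and $f\in L^2$, the equation $\M_\theta u=f$ has a unique weak
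solution $u\in L^2\cap H^1_{loc}$. If $0\le\gamma<1$, $n\ge1$ and
$g=\min\{e^{\gamma\rho},n\}$, then
\begin{equation}\label{agmon}
\|\nabla_\va(gu)\|_2^2+(1-\gamma^2)\|gu\|_2^2\le\inte g^2|f||u|\,dx.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
A solution is given by the Riesz representation theorem in the Hilbert space of all $u$
with $\|\nabla_\va u\|_2^2+\int(1+V_\theta)|u|^2<\infty$. Now let
$u\in L^2\cap H^1_{loc}$ be any solution, and let $h$ be a real Lipschitz function with
compact support. Testing the equation with $h^2u$ and taking the real part, we obtain
\[
\|\nabla_\va(hu)\|_2^2+\inte(1+V_\theta)h^2|u|^2dx
=\inte|\nabla h|^2|u|^2dx+\langle f,h^2u\rangle.
\]
Take $h=g\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ near the origin.
Let $R\to\infty$, using Fatou's lemma on the left and dominated convergence on the
right. Since $V_\theta\ge0$ and $|\nabla g|\le\gamma g$, we arrive at \eqref{agmon}.
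The case $f=0$ gives uniqueness. \qed

\end{document}
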